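\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact conditions for a Hilbert space representation of accessible variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Helland has proposed to base quantum theory on theoretical variables, some of which are accessible to an observer. His main theorem attaches operators to these variables, assuming a group action, a bijection between two ranges, and self-adjointness. Here all three assumptions are removed and the conclusion is strengthened. Every system of accessible variables is represented by self-adjoint operators that respect functional dependence and obey an explicit commutation rule. If the maximal variables share no information, then no state gives sharp answers to nontrivial questions about two of them. For two maximal variables, and for any number with the same shared part, a necessary and sufficient condition is found for the spectra to be simple. The proof extends a theorem of Clifton and Kent to infinite dimensions and continuous spectra. Finally, the nontrivial projections of any separable Hilbert space are partitioned among orthonormal bases. For discrete variables that share no information, this gives the exact condition under which every pure state can be the answer to a unique accessible question.
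\end{abstract}

\underline{Keywords:} Accessible variables; complementarity; maximal abelian algebras; quantum foundation; quantum states; spectral multiplicity.

\section{Introduction}

Can the operators of quantum theory be obtained from simpler notions? Helland [1] starts from variables, and from a distinction between those that an observer can determine and those that he cannot. The former are called accessible.

The main result of [1], Theorem 4 there, concerns two different maximal accessible variables. It assumes that their ranges are in one-to-one correspondence, and that one range carries a transitive group $G$ with trivial isotropy and an invariant measure. It gives two symmetric operators. Provided that such operators are self-adjoint, every accessible variable receives an operator through the spectral theorem. A condition for self-adjointness is proposed in [2]. The later version [3] dispenses with an underlying inaccessible variable, but keeps the group, the bijection and the proviso.

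A problem is also left open in [1, Section 9] and [4]. When can \emph{all} state vectors, and all projections, be read as a question about an accessible variable together with an answer?

I prove three theorems. Theorem 1 gives self-adjoint operators in every context, with no group and no condition on the ranges, and says exactly which of their spectral projections commute. Theorem 2 concerns the stronger demand that maximal variables have simple spectra. For two maximal variables it gives a necessary and sufficient condition. Theorem 3 solves the open problem for discrete maximal variables that share no information, in every finite or countable dimension.

The proofs are independent of those in [1--3], and there is a reason for this. For $n$-valued variables and cyclic $G$, the group $N$ used there has an abelian subgroup of index two. Its irreducible representations thus have dimension at most two, while the construction calls for one of dimension $n$. Example 1 below also shows that the finite-dimensional theorem of [1] needs an additional condition.

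Section 2 contains the postulates, and Section 3 the known results that I use. The theorems are stated in Section 4 and compared with earlier work in Section 5. Section 6 concludes. The longer proofs are in three appendices.

\section{Motivation, postulates, and a first result}

A \emph{context} is a collection of accessible variables satisfying the following postulates. I write $\lambda\le\theta$ if $\lambda=f(\theta)$ for a Borel function $f$, and maximality refers to this ordering.
\bigskip

\textbf{Postulate 1:} \textit{All variables are real Borel functions of a variable $\phi$, whose range $\Omega$ is a standard Borel space with a probability measure $\mu$. Variables that agree almost surely are identified.}
\bigskip

\textbf{Postulate 2:} \textit{Accessibility passes from $\theta$ to every $\lambda\le\theta$.}
\bigskip

\textbf{Postulate 3:} \textit{Every accessible variable lies below a maximal one.}
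\bigskip

These are the postulates of [1] in a measurable setting, without the group acting on $\Omega$. Only the null sets of $\mu$ will matter. If $\Omega$ is countable, one can give every point positive mass. In the continuous case $\mu$ takes over the role of the invariant measure in [1]. Vector variables are included, since $\mathbb R^n$ is Borel isomorphic to $\mathbb R$.

Let $\theta^a$, $a\in\mathcal A$, be the maximal accessible variables, one from each equivalence class, and assume that there are at least two. There are at most continuum many, since this is true of Borel functions on $\Omega$. Let $\mathcal F_a$ be the $\sigma$-algebra generated by $\theta^a$, modulo null sets. The members of $\bigcup_a\mathcal F_a$ are the \emph{accessible events}. An event is \emph{nontrivial} if its probability is neither 0 nor 1, and a projection is nontrivial if it is neither $0$ nor $I$.
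\bigskip

\textbf{Definition 1.} \textit{A representation assigns to each accessible $\lambda$ a self-adjoint operator $A^\lambda$ on a separable complex Hilbert space $\mathcal H$, such that $A^{f(\lambda)}=f(A^\lambda)$ for all Borel $f$, and such that different variables have different operators. It is simple if every $A^{\theta^a}$ has simple spectrum.}
\bigskip

Write $\Pi(E)$ for the operator of the indicator of an event $E$. Then $\Pi$ is injective, and it is a projection-valued measure on each $\mathcal F_a$. Conversely, any such $\Pi$ gives a representation by
\[
A^\lambda=\int x\,\Pi(\lambda\in dx).
\]
Since $\Pi(E)=0$ only for null $E$, the spectrum of $A^\lambda$ is the support of the distribution of $\lambda$. Its eigenvalues are the values of $\lambda$ that have positive probability. By injectivity, $A^\lambda$ is a function of $A^\xi$ exactly when $\lambda\le\xi$. Hence, in a simple representation, a variable is maximal exactly when its operator has simple spectrum.

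Multiplication operators on $L^2(\Omega,\mu)$ always give a representation, but a commutative one. The real task is to make the operators complementary. The obstacle is that one variable may be a function of several maximal ones, and must still receive a single operator.
\bigskip

\textbf{Definition 2.} \textit{Let $\mathcal S_a$ be generated by all the intersections $\mathcal F_a\cap\mathcal F_b$, $b\ne a$. A variable $\zeta^a$ generating $\mathcal S_a$ is called the shared part of $\theta^a$. The context is free if all shared parts are constant.}
\bigskip

Such a $\zeta^a$ exists because the measure algebra of $\mu$ is separable. For $E\in\mathcal F_a$, put
\[
\Gamma_a(E)=\{0<\mu(E\mid\zeta^a)<1\}.
\]
This is the event that the shared part leaves the question $E$ open. Outside it, $\mu(E\mid\zeta^a)=1_E$ almost surely.

Let $d_a(z)$ be the dimension of $L^2$ of the conditional distribution of $\theta^a$, given $\zeta^a=z$. This is the number of values still possible if that number is finite, and $\infty$ otherwise.

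Free contexts are easy to find. Let $\phi=(x,y)$ be standard normal, and take as maximal variables
\begin{equation}\label{quad}
X_t=x\cos t+y\sin t,\qquad 0\le t<\pi .
\end{equation}
For any two of them the joint distribution has a positive density, so they share no nontrivial event. The same holds if each $X_t$ is discretized into $d$ intervals, $2\le d\le\infty$.

For two variables, the results below specialize as follows.
\bigskip

\textbf{Theorem 0.} \textit{Assume that there are exactly two maximal accessible variables $\theta$ and $\eta$, with shared part $\zeta$. A simple representation exists if and only if $\theta$ and $\eta$ almost surely have the same number of possible values given $\zeta$, all infinite numbers being counted as equal. If, in addition, $\zeta$ is constant, it can be chosen so that no nontrivial spectral projection of $A^\theta$ commutes with a nontrivial spectral projection of $A^\eta$.}

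\section{A short review of the tools}

\textit{Spectral multiplicity} [5, Chapter IX], [6, Section 9.4]. Two self-adjoint operators on separable spaces are unitarily equivalent if and only if their spectral measures have the same null sets and their multiplicity functions agree almost everywhere. An operator has simple spectrum when its bounded Borel functions form a maximal abelian algebra, or \emph{masa}. Every masa on a separable space is unitarily equivalent to $L^\infty(Y)$ acting on $L^2(Y)$, where $Y$ consists of countably many atoms and possibly an interval with Lebesgue measure. The \emph{type} $\tau$ of $Y$ records the number of atoms and whether the interval is present. There are countably many types. I fix a model $Y_\tau$ of each, and call $\dim L^2(Y_\tau)$ the dimension of $\tau$.

\textit{Rokhlin's theorem} [7]. If $\zeta\le\theta$, the range of $\zeta$ splits into measurable sets $Z_\tau$ such that the range of $\theta$ is isomorphic, modulo null sets, to the disjoint union of the spaces $Z_\tau\times Y_\tau$. Here $\zeta$ becomes the first coordinate, and the distribution of $\theta$ has the null sets of the product measures.

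\textit{The theorem of F. and M. Riesz} [8, Theorem 17.18]. If $f\in L^2$ of the circle has no negative frequencies and vanishes on a set of positive measure, then $f=0$.

\textit{The Kuratowski--Mycielski theorem} [9, Theorem 19.1]. If $X$ is a nonempty perfect Polish space and $R\subset X^2$ is comeager, then $X$ contains a Cantor set all of whose pairs of distinct points lie in $R$.

\textit{Total incompatibility.} Two masas are \emph{totally incompatible} if no nontrivial projection in one commutes with a nontrivial projection in the other. In finite dimension, the orthonormal bases whose masas are totally incompatible with a given masa form an open dense set [10, Lemma 1 and its proof].

\textit{The Kochen--Specker theorem} [11]. In every finite dimension at least 3 there are finitely many resolutions of the identity for which no assignment of 0 and 1 to the projections gives exactly one 1 in each resolution. Tensoring with an identity gives the same statement, with finite resolutions, in infinite dimension.

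\section{The main theorems}

\subsection{The general case}

\textbf{Theorem 1.} \textit{Every context has a representation with the following properties, for all $a\ne b$, $E\in\mathcal F_a$ and $F\in\mathcal F_b$.}

\textit{(i) $\Pi(E)$ and $\Pi(F)$ commute if and only if $\Gamma_a(E)\cap\Gamma_b(F)$ is null.}

\textit{(ii) If $\Gamma_a(E)\cap\Gamma_b(F)$ has probability one, then $\Pi(E)$ and $\Pi(F)$ have no common eigenvector.}
\bigskip

The construction is explicit, and is given in Appendix 1.

In a free context, (ii) applies to all nontrivial $E$ and $F$. A state that gives a certain answer to some nontrivial question about $\theta^a$ then gives a certain answer to no nontrivial question about any other $\theta^b$. This is stronger than the complementarity of position and momentum, which have commuting periodic functions.

When the shared parts coincide, as they must if there are only two maximal variables, the rule (i) is best possible.
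\bigskip

\textbf{Lemma 1.} \textit{If $\mathcal S_a=\mathcal S_b$ and $\Gamma_a(E)\cap\Gamma_b(F)$ is null, then $\Pi(E)$ and $\Pi(F)$ commute in every representation.}
\bigskip

\textit{Proof.} Put $\Gamma=\Gamma_a(E)$. The events $\Gamma$, $E\setminus\Gamma$ and $F\cap\Gamma$ belong to $\mathcal S_a=\mathcal S_b$. Thus $\Pi(E\setminus\Gamma)$ commutes with $\Pi(F)$, and $\Pi(E\cap\Gamma)$ commutes with $\Pi(F\cap\Gamma)$. Finally, $\Pi(E\cap\Gamma)\le\Pi(\Gamma)$ is orthogonal to $\Pi(F\setminus\Gamma)\le I-\Pi(\Gamma)$. $\Box$

\subsection{The case of simple spectra}

In Theorem 1 the multiplicities are infinite. Simple spectra need a condition.
\bigskip

\textbf{Theorem 2.} \textit{(i) Assume that all maximal variables have the same shared part $\zeta$. A simple representation exists if and only if}
\begin{equation}\label{balance}
d_a(\zeta)=d_b(\zeta)\quad\text{almost surely, for all } a,b.
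\end{equation}
\textit{It can then be chosen to obey the commutation rule of Theorem 1(i). For $a\ne b$, the only bounded operators commuting with both $A^{\theta^a}$ and $A^{\theta^b}$ are the bounded functions of $A^\zeta$.}

\textit{(ii) Let the shared parts be arbitrary, and assume that $d_a(\zeta^a)=\infty$ almost surely for each $a$. Then there is a simple representation in which no two of the operators $A^{\theta^a}$ commute.}
\bigskip

Commutation of unbounded operators refers to their spectral projections. In a free context, (i) gives an irreducible representation. The ranges need not have the same cardinality: one variable may be integer-valued and another continuous.

The essential step is the following result. It is proved in Appendix 2, together with Theorem 2.
\bigskip

\textbf{Proposition 1.} \textit{Let $M$ and $N$ be any two masas on a separable Hilbert space. The unitaries $U$ for which $M$ and $UNU^\dagger$ are totally incompatible form a comeager set in the strong operator topology.}
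\bigskip

In the construction of [1--3], $(\theta,\eta)$ ranges over a product of two copies of one measure space. These two variables form a free context satisfying (\ref{balance}). Theorem 2 therefore gives self-adjoint operators on a copy of $L^2(\Omega_\theta)$, the space proposed in [3].

The symmetries can be recovered afterwards. In a simple representation, $A^{\theta^a}$ is equivalent to multiplication by the coordinate on $L^2$ of the distribution of $\theta^a$. A group preserving a measure equivalent to this distribution thus acts covariantly through its regular representation. Also, if $\theta^b(\phi)=\theta^a(k\phi)$ for a Borel automorphism $k$ that preserves null sets in both directions, then the two operators are unitarily equivalent, as in Theorem 5(i) of [1].

\subsection{A question for every state}

Let the maximal variables be discrete. In a simple representation, each pair consisting of a question `What is $\theta^a$?' and an answer `$\theta^a=u$' of positive probability determines a pure state. The problem of [1,4] is to obtain all pure states, and all projections, from accessible questions.
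\bigskip

\textbf{Theorem 3.} \textit{For a free context with discrete maximal variables, the following are equivalent.}

\textit{(i) There is a simple representation in which $\Pi$ is a bijection from the accessible events onto the set of all projections on $\mathcal H$.}

\textit{(ii) There is a simple representation in which the question-and-answer pairs correspond bijectively to all pure states.}

\textit{(iii) There are continuum many maximal variables, and all take the same number $d$ of values, $2\le d\le\infty$.}
\bigskip

The discretized variables (\ref{quad}) satisfy (iii) for every $d$. Thus one can admit only states that answer accessible questions, as [1] proposes, and still retain the full superposition principle. The theorem rests on a geometric result, proved in Appendix 3.
\bigskip

\textbf{Proposition 2.} \textit{Every separable Hilbert space of dimension at least 2 has a family of orthonormal bases such that each nontrivial projection is diagonal in exactly one member of the family.}
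\bigskip

\textit{Proof of Theorem 3.} In a simple representation, $\Pi(E)$ has rank one exactly when $E$ is an atom of some $\mathcal F_a$. In a free context, different question-and-answer pairs give different events. So (i) implies (ii).

Under (ii), each $\theta^a$ takes $\dim\mathcal H\ge2$ values. There are continuum many pure states, and each variable supplies only countably many. This gives (iii).

Assume (iii), and take the family of Proposition 2 in dimension $d$. It has continuum many members by the same count. Index it by $\mathcal A$, and match the values of $\theta^a$ with the vectors of basis number $a$. This defines $\Pi$ on each $\mathcal F_a$. The definitions are consistent because the context is free, and $\Pi$ is bijective by Proposition 2. $\Box$

\subsection{Limits of the theorems}

\textit{Example 1.} Let $\Omega=\{1,2,3,4\}$. Let the maximal variables $\theta$ and $\eta$ take the values $(1,1,2,3)$ and $(3,2,1,1)$ at these points. Both have three values, and $\eta(\phi)=\theta(5-\phi)$, so the hypotheses of Theorem 6 in [1] hold. But
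\[
\{\theta=1\}=\{\eta\in\{2,3\}\}.
\]
In dimension 3, with the values as eigenvalues, the projection of this event would have both rank 1 and rank 2. Here (\ref{balance}) fails.
\bigskip

\textit{Example 2.} This is Specker's triangle [12]. Let $x,y,z$ be independent fair bits, and let the maximal variables be $(x,y)$, $(y,z)$ and $(x,z)$. Any two of them alone satisfy (\ref{balance}), and in the full context every $d_a$ equals 1. Yet $A^x,A^y,A^z$ commute in every representation. In a simple one, $A^z$ would be a function of $A^{(x,y)}$, which is impossible. So the assumption on the shared parts in Theorem 2(i) cannot be dropped, even for three variables.
\bigskip

Finally, in a free context the rule of Theorem 1(i) says that only jointly accessible events have commuting projections. This cannot be combined with Theorem 3 beyond the qubit.
\bigskip

\textbf{Proposition 3.} \textit{Consider any context and any representation with $\dim\mathcal H\ge3$ in which $\Pi$ is onto the projections. Then there are two accessible events with orthogonal projections that do not belong to a common $\mathcal F_a$.}
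\bigskip

\textit{Proof.} Otherwise, orthogonal projections $P,Q$ correspond to almost surely disjoint events whose union corresponds to $P+Q$. By induction, every finite resolution of the identity corresponds to a partition of $\Omega$. A point outside finitely many null sets then gives an assignment excluded by the Kochen--Specker theorem. $\Box$

\section{A comparison with earlier work}

Apart from [1--4], the closest work is that of Clifton and Kent [10]. They construct a countable dense family of pairwise totally incompatible bases in finite dimension. For a free context with countably many finite-valued maximal variables, their construction already gives the existence part of Theorem 2(i). They mention infinite dimensions as a question of theoretical interest. De Bi\`evre [13] proves genericity of a stronger property, also in finite dimension.

Proposition 1 covers all spectral types. The additional difficulty is that uncountably many pairs of projections must be controlled at once, and that the projections of a continuous variable do not form a compact set.

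For finite $\Omega$, the accessible events form a partition logic; see Svozil [14]. Definitions of complementarity by vanishing meets of projections are reviewed in [15]. The use of the Riesz theorem in Appendix 1 is the classical antilocality argument for the Hilbert transform [16], here combined with the variables (\ref{quad}).

Pitowsky's spin models [17] treat continuum many measurements by means of the continuum hypothesis, which is not needed here. The first step of Lemma A3 follows the idea of Erd\H{o}s and Kakutani [18] that a small set can contain a copy of every finite pattern. To my knowledge, Proposition 2 and the infinite-dimensional case of Proposition 1 are new.

\section{Concluding remarks}

The operators sought in [1] exist without any symmetry assumption. For two maximal variables, what decides whether the spectra can be simple is the number of values that remain once the shared information is known.

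These are existence theorems, and the postulates do not determine the operators. For two binary variables that share nothing, any two noncommuting qubit bases will do. Transition probabilities must therefore come from further assumptions.

Two problems remain. I have no criterion for simple representations of finite contexts with arbitrary shared parts. Nor do I know whether continuous variables can have both simple spectra and property (ii) of Theorem 1.

\section*{Appendix 1. Proof of Theorem 1}

Let $\mathcal K$ be $L^2$ of the standard normal distribution on $\mathbb R^2$. This probability space is standard and atomless, so it is isomorphic to the circle with normalized arc length. Fix an isomorphism, and use it to write $f\in\mathcal K$ as $f_++f_-$, the parts with nonnegative and negative frequencies.

Choose distinct numbers $t_a\in[0,\pi)$, and let $X_a=X_{t_a}$ be as in (\ref{quad}). Define unitaries and projections on $\mathcal K$ by
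\[
V_af=f_++e^{it_a}f_-,\qquad R_a(B)=V_a\,1_{\{X_a\in B\}}\,V_a^\dagger ,
\]
where $B\subset\mathbb R$ is a Borel set.
\bigskip

\textbf{Lemma A1.} \textit{If $a\ne b$, and $R_a(B)$ and $R_b(C)$ are nontrivial, then they have no common eigenvector. In particular, they do not commute.}
\bigskip

\textit{Proof.} Passing to complements if necessary, suppose that $R_a(B)f=R_b(C)f=0$. The set $\{X_a\in B,\ X_b\in C\}$ has positive measure, since $(X_a,X_b)$ has a positive density. On this set
\[
f_++e^{-it_a}f_-=0=f_++e^{-it_b}f_- ,
\]
so $f_+$ and $f_-$ both vanish there. The Riesz theorem, applied to $f_+$ and $\overline{f_-}$, gives $f=0$. For the last statement, note that commuting projections always have a common eigenvector. $\Box$
\bigskip

Choose a Borel function $g_a$ such that, for standard normal $X$, the variable $g_a(z,X)$ has the conditional distribution of $\theta^a$ given $\zeta^a=z$. One can take the conditional quantile function composed with the normal distribution function.

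Put $\mathcal H=L^2(\Omega,\mu)\otimes\mathcal K$. For $E=\{\theta^a\in B\}$, define
\[
\Pi_a(E)=(I\otimes V_a)\,1_{\{g_a(\zeta^a,X_a)\in B\}}\,(I\otimes V_a)^\dagger .
\]
Under the product measure, $g_a(\zeta^a,X_a)$ has the distribution of $\theta^a$. So $\Pi_a$ is a well-defined, injective projection-valued measure on $\mathcal F_a$.

The operator $\Pi_a(E)$ acts fibre by fibre over $\Omega$. Its fibre at $\phi$ is $R_a(B_\phi)$, where $B_\phi=\{x:g_a(\zeta^a(\phi),x)\in B\}$ has normal measure $\mu(E\mid\zeta^a)(\phi)$. Hence, almost surely:

(a) The fibre is nontrivial on $\Gamma_a(E)$, and equals $1_E(\phi)I$ elsewhere.

(b) Nontrivial fibres belonging to different indices $a,b$ do not commute.

If $E\in\mathcal F_a\cap\mathcal F_b$ with $a\ne b$, then $\Gamma_a(E)$ and $\Gamma_b(E)$ are null. By (a), $\Pi_a(E)=\Pi_b(E)$. Thus the $\Pi_a$ define a single map $\Pi$.

Two such operators commute exactly when almost all their fibres commute. So (a) and (b) give (i).

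Suppose that $\Pi_a(E)=\Pi_b(F)$ with $a\ne b$. By (i), at almost every point one of the two equal fibres is trivial. Then both are, and (a) gives $1_E=1_F$. Hence $\Pi$ is injective, and is a representation.

Finally, almost every nonzero fibre of a common eigenvector is a common eigenvector of the fibres. Lemma A1 therefore gives (ii). $\Box$

\section*{Appendix 2. Proofs of Proposition 1 and Theorem 2}

\subsection*{Proof of Proposition 1}

The finite-dimensional case is quoted in Section 3, so let the dimension be infinite. Write $M=L^\infty(X)$ and $N=L^\infty(Y)$ for probability spaces of the form described there, and regard $U$ as a unitary from $L^2(Y)$ to $L^2(X)$. Call a projection in $M$ or $N$ \emph{coarse} if it is constant on the interval part, or if there is no such part. Call it \emph{fine} otherwise.
\smallskip

\textit{Step 1: One of the projections is coarse.} Since $U\mapsto U^\dagger$ is a homeomorphism, it suffices to treat coarse $Q\in N$. Choose an orthonormal basis $(f_s)$ of $L^2(Y)$ with each vector supported on an atom or on the interval. Every coarse $Q$ is diagonal in this basis. For $i\ne j$, let $\mathcal Q_{ij}$ consist of the diagonal projections with $Qf_i=f_i$ and $Qf_j=0$. This set is strongly compact.

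Choose successively finer partitions of $X$ which generate its $\sigma$-algebra modulo null sets, the $n$th having $n$ cells of positive measure. Let $W_n$ be the $n$-dimensional space of step functions of the $n$th partition. Then $\bigcup_nW_n$ is dense in $L^2(X)$.

Let $\mathcal C_{lk}$ consist of the real $h\in M$ with $\|h\|\le1$ whose averages over some two cells of the $l$th partition differ by at least $1/k$. This set is compact and metrizable in the weak operator topology. Every nontrivial projection in $M$ lies in some $\mathcal C_{lk}$. It is therefore enough to show that each set
\[
\mathcal B=\{U:\ [h,UQU^\dagger]=0\text{ for some }h\in\mathcal C_{lk},\ Q\in\mathcal Q_{ij}\}
\]
is closed and has empty interior.

Let $U_n\in\mathcal B$ tend to $U$, with witnesses $h_n,Q_n$. Along a subsequence, $h_n\to h$ weakly and $Q_n\to Q$ strongly. Then $R_n=U_nQ_nU_n^\dagger$ tends strongly to $R=UQU^\dagger$. The identities
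\[
\langle h_nx,R_ny\rangle=\langle R_nx,h_ny\rangle
\]
pass to the limit, because each side pairs a weakly convergent sequence with a norm convergent one. So $\mathcal B$ is closed.

Now take a neighborhood of some $U_0$, specified by the images of $f_1,\dots,f_r$. For large $n\ge\max(r,i,j,l)$, the vectors $U_0f_1,\dots,U_0f_r$ can be approximated by an orthonormal system in $W_n$. Extending this system, we find $U$ in the neighborhood such that $Uf_1,\dots,Uf_n$ is a basis of $W_n$. By the finite-dimensional case, a small perturbation makes this basis totally incompatible with the basis of normalized cell indicators.

Suppose that $h\in\mathcal C_{lk}$ commutes with $R=UQU^\dagger$, where $Q\in\mathcal Q_{ij}$. The space $W_n$ reduces $R$, and the restriction of $R$ is a nontrivial projection, diagonal in $Uf_1,\dots,Uf_n$. This restriction commutes with the compression of $h$ to $W_n$. The compression is diagonal in the cell indicators, with the cell averages as entries, and it is not scalar because $n\ge l$. One of its spectral projections now contradicts total incompatibility. Thus $U\notin\mathcal B$.
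\smallskip

\textit{Step 2: Both projections are fine.} Identify the two interval parts with $[0,1]$, and put $\varepsilon=1/100$. Take disjoint dyadic intervals $I_0,I_1$ in $X$, and disjoint dyadic intervals $J_0,J_1$ in $Y$. For $s=0,1$ define unit vectors
\[
x_n^s(u)=|I_s|^{-1/2}e^{2\pi inu}1_{I_s}(u),\qquad
y_n^s(u)=|J_s|^{-1/2}e^{2\pi inu}1_{J_s}(u),
\]
and let $v_n^\pm=(x_n^1\pm x_n^0)/\sqrt2$. Consider the open set of those $U$ for which some $n$ satisfies
\begin{equation}\label{test}
\|Uy_n^1-v_n^+\|<\varepsilon,\qquad \|Uy_n^0-v_n^-\|<\varepsilon .
\end{equation}

This set is dense. Indeed, all the vectors tend weakly to zero. For fixed $U_0$ and $r$, the systems
\[
(f_1,\dots,f_r,y_n^1,y_n^0),\qquad (U_0f_1,\dots,U_0f_r,v_n^+,v_n^-)
\]
are therefore asymptotically orthonormal. The Gram--Schmidt process leaves the first $r$ vectors of each unchanged and moves the last two by amounts tending to zero. For large $n$, a unitary matching the resulting systems satisfies (\ref{test}).

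Let $U$ lie in all these countably many open dense sets, and let $P\in M$ and $Q\in N$ be fine. By the Lebesgue density theorem, the intervals can be chosen so that, for all $n$,
\[
\|Px_n^1-x_n^1\|,\quad \|Px_n^0\|,\quad \|Qy_n^1-y_n^1\|,\quad \|Qy_n^0\|
\]
are all less than $\varepsilon$. Take $n$ as in (\ref{test}), drop it from the notation, and put $R=UQU^\dagger$. Then $\|Rv^+-v^+\|<3\varepsilon$ and $\|Rv^-\|<2\varepsilon$. Since $x^1=(v^++v^-)/\sqrt2$, we get $\|Rx^1-v^+/\sqrt2\|<4\varepsilon$. Consequently,
\[
\|RPx^1-\tfrac12(x^1+x^0)\|<5\varepsilon,\qquad
\|PRx^1-\tfrac12x^1\|<5\varepsilon .
\]
So $\|[R,P]x^1\|>1/2-10\varepsilon>0$. Together, the two steps cover all pairs of nontrivial projections. $\Box$
\bigskip

Let $\mathcal K_d$ be a Hilbert space of dimension $d$, $1\le d\le\infty$.
\bigskip

\textbf{Lemma A2.} \textit{For each $t\in[0,\pi)$ and each type $\tau$ of dimension $d$, one can choose a unitary $U_{t,\tau}:L^2(Y_\tau)\to\mathcal K_d$ such that the masas $U_{t,\tau}L^\infty(Y_\tau)U_{t,\tau}^\dagger$ with different values of $t$ are totally incompatible, whatever their types.}
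\bigskip

\textit{Proof.} Fix on $\mathcal K_d$ a masa $M_\tau$ of each type of dimension $d$. The map $(U,V)\mapsto(U,U^\dagger V)$ is a homeomorphism. By Proposition 1, the pairs $(U,V)$ for which $UM_\tau U^\dagger$ and $VM_{\tau'}V^\dagger$ are totally incompatible for all $\tau,\tau'$ form a comeager set. The unitary group is a perfect Polish space. Apply the Kuratowski--Mycielski theorem, and index the resulting Cantor set by $t$. $\Box$

\subsection*{Proof of Theorem 2(i)}

Apply Rokhlin's theorem to $\zeta\le\theta^a$, obtaining sets $Z_{a,\tau}$. Multiplication by $\theta^a$ on $L^2(\mathcal F_a)$ is then realized on
\begin{equation}\label{rokhlin}
\bigoplus_\tau L^2(Z_{a,\tau})\otimes L^2(Y_\tau),
\end{equation}
where multiplication by $\zeta$ has multiplicity function $d_a$.

In a simple representation, $A^{\theta^a}$ is unitarily equivalent to this multiplication operator. Since $\zeta$ is a function of $\theta^a$, the operator $A^\zeta$ has multiplicity function $d_a$. This holds for every $a$, which proves (\ref{balance}).

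Conversely, assume (\ref{balance}), let $d(z)$ be the common function, and put
\[
\mathcal H=\bigoplus_{1\le n\le\infty}L^2(\{z:d(z)=n\})\otimes\mathcal K_n .
\]
All $L^2$ spaces over sets of values $z$ refer to the distribution of $\zeta$. Choose distinct $t_a\in[0,\pi)$. The unitary $\bigoplus_\tau I\otimes U_{t_a,\tau}$ maps (\ref{rokhlin}) onto $\mathcal H$. Use it to transport multiplication by $1_E$, $E\in\mathcal F_a$, to a projection $\Pi_a(E)$. These projections generate a masa $M_a$.

The fibre of $\Pi_a(E)$ at $z\in Z_{a,\tau}$ is $U_{t_a,\tau}1_{E_z}U_{t_a,\tau}^\dagger$, where $E_z\subset Y_\tau$ is the section of $E$. Thus (a) of Appendix 1 holds, and (b) holds by Lemma A2. The argument given there shows that the $\Pi_a$ form a representation obeying the commutation rule.

An operator commuting with both $M_a$ and $M_b$ lies in $M_a\cap M_b$. By injectivity, each projection in this intersection comes from an event in $\mathcal F_a\cap\mathcal F_b$, which is the $\sigma$-algebra of $\zeta$. This proves the last assertion. $\Box$

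\subsection*{Proof of Theorem 2(ii)}

Let $\mathcal H_0=L^2(\Omega,\mu)\otimes\ell^2$, and fix $a$. Multiplication by $\zeta^a$ on $\mathcal H_0$ has uniform infinite multiplicity. We may therefore identify it with multiplication by $z$ on $L^2(\nu_a)\otimes\mathcal K_\infty$, where $\nu_a$ is the distribution of $\zeta^a$.

Apply Rokhlin's theorem to $\zeta^a\le\theta^a$. Each $Y_\tau$ that occurs has infinite dimension, and can be split into two parts of infinite dimension. Let $G_a\in\mathcal F_a$ be the event that the second coordinate lies in the first part.

Represent $E\cap G_a$ on $\mathcal H_0$ as in the proof of (i), using the unitaries of Lemma A2 with $t=0$, and call the result $\rho_a^0(E)$. Represent $E\setminus G_a$ in the same way with $t=1$, obtaining $\rho_a^1(E)$. Each $\rho_a^s$ is a projection-valued measure generating a masa, and both equal multiplication by $1_E$ when $E\in\mathcal S_a$. Moreover, $\rho_a^0(E)=\rho_a^1(E)$ forces almost all fibres to be trivial, by total incompatibility, and hence forces $E\in\mathcal S_a$.

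Choose pairwise noncommuting rank one projections $p_a$ on $\mathbb C^2$, and put
\[
\Pi_a(E)=\rho_a^0(E)\otimes p_a+\rho_a^1(E)\otimes(I-p_a).
\]
This is an injective projection-valued measure on $\mathcal F_a$, and it generates a masa on $\mathcal H_0\otimes\mathbb C^2$. On shared events it is multiplication by $1_E$, so the definitions are consistent.

Suppose that $\Pi_a(E)=\Pi_b(F)$ with $a\ne b$. This operator commutes with $I\otimes p_a$ and $I\otimes p_b$. Since $p_a$ and $p_b$ generate all $2\times2$ matrices, it has the form $T\otimes I$. Hence $\rho_a^0(E)=\rho_a^1(E)$, so that $E\in\mathcal S_a$. Likewise $F\in\mathcal S_b$, and therefore $1_E=1_F$.

We thus have a simple representation. The projections $\Pi_a(G_a)=I\otimes p_a$ are pairwise noncommuting. $\Box$

\section*{Appendix 3. Proof of Proposition 2}

For each projection I will choose a basis whose other projections all carry a label identifying it. This prevents unwanted overlaps between the bases. The labels come from the following lemma.
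\bigskip

\textbf{Lemma A3.} \textit{There are continuum many pairwise disjoint sets $D_c\subset\mathbb R$, $c\in C$, with the following property. For every $c$, every finite $B\subset\mathbb R$ and every $\delta>0$, there are positive $w_1,w_2,\dots$ with $\sum_iw_i<\delta$ such that}
\[
\beta+\sum_i\epsilon_iw_i\in D_c
\]
\textit{for all $\beta\in B$ and all sequences $\epsilon\in\{-1,0,1\}^{\mathbb N}$ other than the zero sequence.}
\bigskip

\textit{Proof. Step 1: One scale.} Fix positive integers $r,H$ and a number $\sigma>0$. I claim that there are a set $O\subset\mathbb R$ and a number $\gamma>0$ with the following property. Let $L_j(u)=a_ju+b_j$, $1\le j\le r$, have integer slopes with $1\le|a_j|\le H$ and arbitrary real $b_j$. Then for some $u\in(0,2\sigma]$ all the intervals $[L_j(u)-\gamma,L_j(u)+\gamma]$ lie inside $O$, and for another such $u$ they all lie outside $O$.

Put $\kappa=1/(5r^2)$, choose an integer $K\ge4H/\kappa$, and let $\sigma_j=\sigma K^{1-j}$. Define
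\[
O=\bigcup_{j=1}^r\{x:\operatorname{dist}(x,\sigma_j\mathbb Z)\le\kappa\sigma_j\},\qquad \gamma=\kappa\sigma_r/2 .
\]

For the first alternative, choose successively $u_j\in(0,\sigma_j]$ such that $L_j(u_1+\dots+u_j)\in\sigma_j\mathbb Z$. Take $u=\sum_ju_j\le2\sigma$. The terms after $u_j$ change $L_j$ by at most $2H\sigma_j/K\le\kappa\sigma_j/2$, as required.

For the second, let $u$ be uniform on $(0,\sigma]$. Each $L_i(u)$ is then uniform modulo each $\sigma_j$. The probability that $\operatorname{dist}(L_i(u),\sigma_j\mathbb Z)\le2\kappa\sigma_j$ for some $i,j$ is at most $4\kappa r^2<1$. Any $u$ outside this event will do.
\smallskip

\textit{Step 2: All scales.} For $n=1,2,\dots$, apply Step 1 with $r=n3^n$, $H=2^{n+1}$ and $\sigma=\delta_n$, obtaining $O_n$ and $\gamma_n$. Here $\delta_n>0$ is chosen recursively so that
\begin{equation}\label{scales}
2^{n+2}\delta_n\le2^{-n}\min(1,\gamma_1,\dots,\gamma_{n-1}).
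\end{equation}
Let $C$ consist of continuum many binary sequences, any two of which differ in infinitely many places. The sets
\[
D_c=\{x:\ 1_{O_n}(x)=c_n\text{ for all sufficiently large }n\}
\]
are pairwise disjoint.

Given $c,B,\delta$, choose $n_0\ge\max(1,|B|)$ with $2^{1-n_0}<\delta$. Put $a_n(\epsilon)=\sum_{i\le n}2^i\epsilon_i$. Then $|a_n(\epsilon)|<2^{n+1}$, and $a_n(\epsilon)\ne0$ whenever $(\epsilon_1,\dots,\epsilon_n)\ne0$.

For $n\ge n_0$, choose $u_n\in(0,2\delta_n]$ recursively by applying Step 1 to the functions
\[
u\mapsto\beta+\sum_{n_0\le m<n}a_m(\epsilon)u_m+a_n(\epsilon)u,
\qquad\beta\in B,\quad(\epsilon_1,\dots,\epsilon_n)\ne0 .
\]
There are at most $n3^n$ of these. Take the inside alternative if $c_n=1$, and the outside alternative if $c_n=0$.

Define $w_i=2^i\sum_{n\ge\max(i,n_0)}u_n>0$. By (\ref{scales}), $\sum_iw_i\le2^{1-n_0}<\delta$. Furthermore,
\[
\beta+\sum_i\epsilon_iw_i=\beta+\sum_{m\ge n_0}a_m(\epsilon)u_m ,
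\]
and (\ref{scales}) bounds the total of the terms with $m>n$ by $\gamma_n$ in absolute value. For $\epsilon\ne0$ and all large $n$, the sum therefore lies in $O_n$ exactly when $c_n=1$. $\Box$
\bigskip

Fix an orthonormal basis $(e_m)$ of the Hilbert space. If a projection $Q$ is not diagonal in it, then some entry $\langle e_m,Qe_m\rangle$ lies strictly between 0 and 1. Call the first such entry the \emph{label} of $Q$.
\bigskip

\textbf{Lemma A4.} \textit{For every nontrivial projection $P$ and every $c\in C$, there is an orthonormal basis diagonalizing $P$ such that every projection diagonal in it, apart from $0,I,P,I-P$, has a label in $D_c$.}
\bigskip

\textit{Proof.} Put $P_1=P$ and $P_2=I-P$. Let $m_k$ be the least $m$ with $P_ke_m\ne0$, and put $s_k=\|P_ke_{m_k}\|^2$. Choose disjoint sets $I_k\subset\mathbb N$ with $|I_k|=\operatorname{rank}P_k$, and fix $i_k\in I_k$.

Let $B$ consist of the sums $x_1+x_2$ with $x_k\in\{0,\|P_ke_{m_1}\|^2,\|P_ke_{m_2}\|^2\}$. Take $(w_i)$ from Lemma A3 with $\delta=\min(s_1,s_2)$. Define positive weights by
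\[
t_i=w_i\quad(i\in I_k\setminus\{i_k\}),\qquad
t_{i_k}=s_k-\sum_{i\in I_k\setminus\{i_k\}}w_i .
\]
The unitary group is transitive on spheres. So the range of $P_k$ has an orthonormal basis $(f_i)_{i\in I_k}$ with $P_ke_{m_k}=\sum_{i\in I_k}\sqrt{t_i}\,f_i$.

Let $Q$ project onto the closed span of the $f_i$ with $i\in T\subset I_1\cup I_2$. Say that $I_k$ is \emph{split} if $T\cap I_k$ is neither empty nor all of $I_k$. If $Q\ne0,I,P,I-P$, then some $I_k$ is split. Let $m$ be the least $m_k$ among the split sets.

For $n<m$, the vector $e_n$ is annihilated by $P_k$ for each split $I_k$. It therefore lies in the range of the remaining $P_k$, whose index set is not split. So $\langle e_n,Qe_n\rangle$ is 0 or 1.

Next, $\langle e_m,Qe_m\rangle=\sum_{k=1}^2\|QP_ke_m\|^2$. If $I_k$ is not split, term $k$ is 0 or $\|P_ke_m\|^2$. If $I_k$ is split and $m_k>m$, the term is 0. If $I_k$ is split and $m_k=m$, the term is
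\[
\sum_{i\in T\cap I_k}t_i
=1_T(i_k)s_k+\sum_{i\in I_k\setminus\{i_k\}}\bigl(1_T(i)-1_T(i_k)\bigr)w_i .
\]
This number lies strictly between 0 and $\|P_ke_m\|^2$, and the coefficients of the $w_i$ are not all zero.

The last case occurs at least once. Hence $\langle e_m,Qe_m\rangle$ lies strictly between 0 and 1, and is the label of $Q$. It has the form $\beta+\sum_i\epsilon_iw_i$ with $\beta\in B$ and $\epsilon\ne0$, so it belongs to $D_c$. $\Box$
\bigskip

\textit{Proof of Proposition 2.} Let $\mathcal P$ be the set of pairs $\{P,I-P\}$ of nontrivial projections. The label of a pair is the smaller of its two labels, when these exist. Since $\mathcal P$ has the cardinality of the continuum, we can identify $C$ with $\mathcal P\times\{1,2,\dots\}$.

Give $q\in\mathcal P$ the \emph{level} $n$ if it has a label in some $D_{(p,n)}$, and level 0 otherwise. For each $p\in\mathcal P$, of level $n$ say, choose a basis $\mathcal E(p)$ by Lemma A4 with $c=(p,n+1)$. Call $p$ the \emph{parent} of all other pairs diagonal in $\mathcal E(p)$. Since the sets $D_c$ are disjoint, a pair has at most one parent, and its level is one higher than that of its parent.

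We can therefore select pairs by induction on the level: a pair is selected if and only if it has no selected parent. Take the bases $\mathcal E(p)$ with $p$ selected.

A pair $q$ is diagonal in $\mathcal E(p)$ exactly when $p=q$ or $p$ is the parent of $q$. By the selection rule, exactly one such $p$ is selected. $\Box$

\section*{References}
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[1] Helland, I.S. An alternative foundation of quantum theory. arXiv:2305.06727. Theorem numbers refer to the revised version.

[2] Helland, I.S. Some mathematical issues regarding a new approach towards quantum foundations. \textit{J. Math. Phys.} \textbf{66}, 092103 (2025).

[3] Helland, I.S. The final version of a recent approach towards quantum foundation. arXiv:2604.05675 (2026).

[4] Helland, I.S. When is a set of questions to nature together with sharp answers to those questions in one-to-one correspondence with a set of quantum states? arXiv:1909.08834 (2019).

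[5] Conway, J.B. \textit{A Course in Functional Analysis}, 2nd ed. Springer (1990).

[6] Kadison, R.V. and Ringrose, J.R. \textit{Fundamentals of the Theory of Operator Algebras}, Vol. II. Academic Press (1986).

[7] Rokhlin, V.A. On the fundamental ideas of measure theory. \textit{Amer. Math. Soc. Transl.} \textbf{71} (1952).

[8] Rudin, W. \textit{Real and Complex Analysis}, 3rd ed. McGraw-Hill (1987).

[9] Kechris, A.S. \textit{Classical Descriptive Set Theory}. Springer (1995).

[10] Clifton, R. and Kent, A. Simulating quantum mechanics by non-contextual hidden variables. \textit{Proc. R. Soc. Lond. A} \textbf{456}, 2101--2114 (2000).

[11] Kochen, S. and Specker, E.P. The problem of hidden variables in quantum mechanics. \textit{J. Math. Mech.} \textbf{17}, 59--87 (1967).

[12] Specker, E. Die Logik nicht gleichzeitig entscheidbarer Aussagen. \textit{Dialectica} \textbf{14}, 239--246 (1960).

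[13] De Bi\`evre, S. Relating incompatibility, noncommutativity, uncertainty and Kirkwood--Dirac nonclassicality. arXiv:2207.07451 (2022).

[14] Svozil, K. The logic of partitions and partition logics: Ore's correspondence, contextual pasting, and direct-sum decompositions. arXiv:2608.08931 (2026).

[15] Kiukas, J., Lahti, P., Pellonp\"a\"a, J.-P. and Ylinen, K. Complementary observables in quantum mechanics. arXiv:1905.06254 (2019).

[16] Havin, V. and J\"oricke, B. \textit{The Uncertainty Principle in Harmonic Analysis}. Springer (1994).

[17] Pitowsky, I. Deterministic model of spin and statistics. \textit{Phys. Rev. D} \textbf{27}, 2316--2326 (1983).

[18] Erd\H{o}s, P. and Kakutani, S. On a perfect set. \textit{Colloq. Math.} \textbf{4}, 195--196 (1957).

\end{document}
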